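\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newenvironment{tfae}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}
\newcommand{\defn}{\textbf}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\s}{\mathsf{s}}
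\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CP}{\textup{(P)}}
\newcommand{\LACC}{\textup{(LACC)}}
\newcommand{\Left}{\mathrm{L}}
\newcommand{\To}{\Rightarrow}
\newcommand{\couniv}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Projectives and algebraic exponentiation]{Protosplit subobjects of projectives\\ and algebraic exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-additive derived functors of Culot--Renaud--Van der Linden are defined on categories that satisfy \emph{Condition \CP}: the kernel of a split epimorphism with a projective domain is projective. We solve their problem of characterizing the varieties with this property. In a pointed Mal'tsev variety, \CP\ amounts to a rewriting process of Reidemeister--Schreier type in the finitely generated free algebras. An algebraically coherent semi-abelian variety satisfies \CP\ if and only if it is \emph{locally algebraically cartesian closed} and exponentiation by projective objects preserves surjections.

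A variety of groups satisfies \CP\ precisely when it is abelian or consists of all groups, and a variety of associative algebras precisely when its multiplication is zero. For algebras over a field of characteristic zero with operations of arity at least two, \CP\ is equivalent to the Nielsen--Schreier property. Finally, \CP\ passes to simplicial objects, where the derived functors of $\pi_0$ are the homotopy groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Chain resolutions and Condition \CP}
Consider an additive functor $F$ between abelian categories and a projective resolution $C(X)$ of an object $X$. The objects
\[
\Left_n(F)(X)=\mathrm{H}_n(F(C(X)))
\]
do not depend on the resolution, because the difference of two liftings of a morphism is null-homotopic. Culot, Renaud and Van der Linden~\cite{CRV} showed that the same formula may be used for suitable functors between semi-abelian categories. They replace the difference of $f$, $g\colon X\to Y$ by the restriction of $\couniv{f}{g}\colon X+X\to Y$ to the \defn{difference object}
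\[
D(X)=\Ker(\nabla\colon X+X\to X).
\]
Their construction of homotopies requires that $D(X)$ be projective whenever $X$ is. They therefore call the kernel of a split epimorphism a \defn{protosplit subobject} of its domain, and introduce \defn{Condition \CP}: \emph{every protosplit subobject of a projective object is projective}.

This condition holds in abelian categories and in \defn{Schreier varieties}, where subalgebras of free algebras are free. It holds for Lie algebras over a commutative ring~\cite[Section~4]{CRV}, and it passes to internal crossed modules~\cite{Culot}. The first problem in~\cite[Section~13]{CRV} asks for a characterization of the varieties that satisfy \CP, and the case of associative algebras over a field is recorded as open in~\cite[Section~2.2]{CRV}. The present article answers both questions in the pointed Mal'tsev setting, which includes all semi-abelian varieties.

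\subsection{Towards a characterization}
Write $B\flat X$ for the kernel of the split epimorphism $\couniv{1_B}{0}\colon B+X\to B$. For groups, $B\flat X$ is the free product of the conjugates of $X$. For Lie algebras, it is described by Lazard elimination. In both cases the comparison morphism
\begin{equation}\label{comparison}
c_{B,X,Y}\colon B\flat X+B\flat Y\to B\flat(X+Y)
\end{equation}
is invertible. This property, \emph{local algebraic cartesian closedness}, was introduced by Gray~\cite{Gray,GrayLie} for reasons unrelated to projectivity. Its standard examples are abelian categories, groups, Lie algebras and crossed modules, all of which satisfy~\CP. We show that there is a reason for this.

Let $B$ and $X$ be projective, let $I\cdot X$ be a coproduct of many copies of $X$, and suppose that $B\flat(I\cdot X)$ is projective. Choose a section of its free cover. On the subalgebra which belongs to one copy of $X$, this section involves a bounded number of other copies. If $I$ is large enough, then there are two copies, neither of which involves the other. Sending all remaining copies to zero, we obtain a retraction of $c_{B,X,X}$. The same argument for $n$ copies yields a necessary and sufficient criterion for \CP.

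The set-theoretical tool here is Kuratowski's Free Set Theorem~\cite{Kuratowski}. The idea that the value of a functor on a large object controls its behaviour on finite diagrams is due, in topology, to Shchepin~\cite{Shchepin}; see also~\cite{GW}, and~\cite{Milovich} for projective Boolean algebras. The closest algebraic predecessor is the theorem of Dotsenko and Garc\'ia-Mart\'inez~\cite{DGM}: in characteristic zero, Lie algebras form the only non-abelian Schreier variety of non-associative algebras in which squares of ideals are ideals. They ask whether the Schreier property is equivalent to injectivity of the morphisms~\eqref{comparison}. Proposition~\ref{split mono} gives one implication for free algebras, in any semi-abelian variety.

\section{Self-contained statement of the main results}

\subsection{Four main results}
The terminology is explained in Subsection~\ref{context}. We write $T$ for the free algebra functor, $U$ for the forgetful functor, and put
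\[
G(I)=D(T(I))
\]
for any set $I$. If $S\subseteq I$, then $G(S)$ is a subalgebra of $G(I)$. The first result, Theorem~\ref{criterion}, reduces \CP\ to statements about finitely many variables.

\begin{thm}
A pointed Mal'tsev variety satisfies Condition \CP\ if and only if, for each finite set $N$, the canonical surjection $TUG(N)\to G(N)$ has a section which maps $G(S)$ into $TUG(S)$ for all $S\subseteq N$.
\end{thm}

Most classical varieties are algebraically coherent. For those, the criterion takes the following form (Theorem~\ref{coherent}).

\begin{thm}
An algebraically coherent semi-abelian variety satisfies Condition \CP\ if and only if it is locally algebraically cartesian closed and, for every projective $B$, the exponentiation functor $R_B$ preserves surjections.
\end{thm}

Next we determine what \CP\ means for groups and for linear algebras (Theorems~\ref{groups}, \ref{associative} and~\ref{linear}).

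\begin{thm}
\begin{enumerate}
\item A variety of groups satisfies \CP\ if and only if it is abelian or it is the variety of all groups.
\item A variety of associative algebras over a commutative ring satisfies \CP\ if and only if its multiplication is zero.
\item A variety of algebras over a field of characteristic zero, with multilinear operations of arity at least two, satisfies \CP\ if and only if it is a Schreier variety.
\end{enumerate}
\end{thm}

Item (1) strengthens the classification of Schreier varieties of groups by Neumann and Wiegold~\cite{NW}. Its proof also determines the locally algebraically cartesian closed varieties of groups. That question was raised in~\cite{DMV}, where the case of nilpotency class two is settled; its analogue for non-associative algebras is the subject of~\cite{GMV}. Item (3) has a version which allows unary operations, and it fails in characteristic two.

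In a Schreier variety, the derived functors of~\cite[Section~10.1]{CRV} vanish above degree one. So in the situations (1)--(3), higher derived functors occur only in abelian categories. The general criterion does, however, provide non-abelian examples elsewhere (Theorem~\ref{simplicial} and Corollary~\ref{homotopy groups}).

\begin{thm}
A semi-abelian variety $\V$ satisfies Condition \CP\ if and only if its category of simplicial objects $\s(\V)$ does. In that case, $\Left_n(\pi_0)\cong\pi_n\colon\s(\V)\to\V$ for all $n\geq0$.
\end{thm}

\subsection{The context}\label{context}
Varieties are finitary and one-sorted, and we assume the axiom of choice. A variety is \defn{pointed} when it has a unique constant $0$, and \defn{Mal'tsev} when it has a term $p$ with $p(x,x,z)=z$ and $p(x,z,z)=x$. The counit of $T\dashv U$ is written $\varepsilon$, and $[a]$ is the generator of $TU(A)$ which corresponds to $a\in A$. Projectivity refers to surjections, so the projective algebras are the retracts of free ones. A morphism is \defn{relatively projective} when it has the left lifting property with respect to surjections.

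A pointed variety is \defn{semi-abelian}~\cite{JMT,BB} when the domain of each split epimorphism is generated by the kernel and the image of the section. Such a variety $\V$ is Mal'tsev. Let $\Pt_B(\V)$ be the category of split epimorphisms with codomain $B$ and a chosen section. A morphism in it is surjective if and only if it is surjective on kernels. The kernel functor $\Ker_B\colon\Pt_B(\V)\to\V$ has the left adjoint $X\mapsto B+X$, and the induced monad is $B\flat(-)$.

The variety $\V$ is \defn{algebraically coherent} when all morphisms~\eqref{comparison} are surjective~\cite{CGV}. Examples are all Orzech categories of interest and their subvarieties, in particular all varieties of groups and of associative, Lie, Leibniz or Poisson algebras.

It is \defn{locally algebraically cartesian closed}, or \defn{\LACC}, when all pullback functors $\Pt_B(\V)\to\Pt_{B'}(\V)$ have a right adjoint. This happens if and only if all morphisms~\eqref{comparison} are invertible; see~\cite{Gray} and the introduction of~\cite{GMV}. Then $\Ker_B$ has a right adjoint $R_B$, called \defn{exponentiation by $B$}, and both $\Ker_B$ and $B\flat(-)$ preserve colimits. For groups, $R_B(X)$ is the wreath product $X^B\rtimes B$.

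\section{A rewriting criterion}
In this section, $\V$ is a pointed Mal'tsev variety.

\subsection{Reduction to difference objects}
We first observe that \CP\ is no stronger than the consequence for which it was introduced.

\begin{lemma}\label{difference}
The variety $\V$ satisfies \CP\ if and only if $D$ preserves projective objects. The same is true for the category $\s(\V)$.
\end{lemma}
\begin{proof}
Necessity holds since $D(P)$ is a protosplit subobject of $P+P$. Conversely, let $P$ be projective, and let $f\colon P\to Q$ have a section $s$ and kernel $K$. Put $e=sf$. The image of
\[
(\nabla,\couniv{1}{e})\colon P+P\to P\times P
\]
contains $(a,a)$ and $(a,ea)$ for each $a\in P$. Hence it contains
\[
p\bigl((a,a),(a,ea),(ea,ea)\bigr)=(ea,a).
\]
By projectivity, there is $\tau\colon P\to P+P$ with $\nabla\tau=e$ and $\couniv{1}{e}\tau=1$. The first equation shows that $\tau(K)\subseteq D(P)$. Since $f\couniv{1}{e}=f\nabla$, the morphism $\couniv{1}{e}$ maps $D(P)$ into $K$. So $K$ is a retract of $D(P)$. In $\s(\V)$ the same proof works, with elements taken degreewise.
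\end{proof}

Since functors preserve retracts, $\V$ satisfies \CP\ if and only if $G(I)$ is projective for all sets $I$.

\subsection{Supports and free sets}

\begin{definition}
A \defn{system of supports} on an algebra $A$, indexed by a set $I$, is a family of endomorphisms $(e_S)_{S\subseteq I}$ such that $e_Se_{S'}=e_{S\cap S'}$, and such that each element of $A$ is fixed by $e_S$ for some finite $S$. We write $A_S$ for the image of $e_S$.

For a finite $N\subseteq I$, a \defn{rewriting} of $A_N$ is a section $\rho$ of $\varepsilon\colon TU(A_N)\to A_N$ with $\rho(A_S)\subseteq TU(A_S)$ for all $S\subseteq N$. The inclusions induce a morphism
\[
\lambda_N\colon\colim_{S\subsetneq N}A_S\to A_N.
\]
\end{definition}

Note that $A_S\cap A_{S'}=A_{S\cap S'}$, and that $A$ is the directed union of the $A_S$ with $S$ finite.

\begin{example}
On $A=G(I)$, let $e_S$ be induced by the endomorphism of $T(I)$ which fixes the generators in $S$ and sends the others to zero. Then $A_S=G(S)$. For groups, $G(N)$ is free on the conjugates $\iota_1(w)\,\iota_1(x)\iota_2(x)^{-1}\,\iota_1(w)^{-1}$, where $x\in N$ and $w\in T(N)$. Expressing elements in this basis, as in the Reidemeister--Schreier process, is a rewriting.
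\end{example}

For an infinite cardinal $\kappa$, let $\kappa^{+n}$ be its $n$th successor and $\kappa^{+\omega}=\sup_n\kappa^{+n}$. We recall the proof of the form of the Free Set Theorem that we need.

\begin{lemma}[Kuratowski~\cite{Kuratowski}]\label{free set}
Suppose $|I|\geq\kappa^{+n}$. To each finite $S\subseteq I$, assign a subset $\Phi(S)\subseteq I$ of cardinality at most $\kappa$. Then there is an $n$-element set $N\subseteq I$ such that $\Phi(S)\cap N\subseteq S$ for all $S\subseteq N$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, choose $I'\subseteq I$ of cardinality $\kappa^{+(n-1)}$. The union of $I'$ and all $\Phi(S)$ with $S\subseteq I'$ finite has the same cardinality, so it misses some $i\in I$. The induction hypothesis, applied to $I'$ and
\[
\Phi'(S)=\bigl(\Phi(S)\cup\Phi(S\cup\{i\})\bigr)\cap I',
\]
gives a set $N'$ with $n-1$ elements. Take $N=N'\cup\{i\}$.
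\end{proof}

\begin{proposition}\label{existence}
Let $A$ be a projective algebra with a system of supports indexed by $I$. Suppose that $|A_S|\leq\kappa$ for all finite $S$ and $|I|\geq\kappa^{+n}$, where $\kappa$ is infinite. Then $A_N$ has a rewriting for some $n$-element set $N\subseteq I$.
\end{proposition}
\begin{proof}
Choose a section $s$ of $\varepsilon\colon TU(A)\to A$, and let $S$ be finite. For $a\in A_S$, the element $s(a)$ is a word in finitely many generators $[b]$, and each such $b$ lies in some $A_{S'}$ with $S'$ finite. Hence there is a set $\Phi(S)$ of cardinality at most $\kappa$ for which $s(A_S)\subseteq TU(A_{\Phi(S)})$.

Take $N$ as in Lemma~\ref{free set}, and let $\rho$ be the restriction of $TU(e_N)s$ to $A_N$. It takes values in $TU(A_N)$, and $\varepsilon\rho(a)=e_N\varepsilon s(a)=a$ for $a\in A_N$. For $S\subseteq N$ we have
\[
e_N(A_{\Phi(S)})=A_{N\cap\Phi(S)}\subseteq A_S,
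\]
so that $\rho(A_S)\subseteq TU(A_S)$.
\end{proof}

\begin{lemma}\label{relative}
If $A_N$ has a rewriting, then $\lambda_N$ is relatively projective.
\end{lemma}
\begin{proof}
Consider a surjection $q\colon E\to C$, a morphism $f\colon A_N\to C$, and compatible liftings $g_S\colon A_S\to E$ of the restrictions of $f$, for $S\subsetneq N$. Define $h\colon TU(A_N)\to E$ on generators as follows. If $a\in A_S$ for some $S\subsetneq N$, put $h[a]=g_S(a)$. This does not depend on $S$, since $A_S\cap A_{S'}=A_{S\cap S'}$. Otherwise, let $h[a]$ be any preimage of $f(a)$.

Then $qh=f\varepsilon$, and $h=g_S\varepsilon$ on $TU(A_S)$. So if $\rho$ is a rewriting, $h\rho$ is a lifting of $f$ which extends all the $g_S$.
\end{proof}

\subsection{The criterion}
From now on, $\lambda_N$ refers to the algebra $G(N)$, unless another one is specified.

\begin{lemma}\label{gluing}
Suppose that $\lambda_N$ is relatively projective for every finite set $N$. Let $q\colon E\to C$ be a surjection, $f\colon G(I)\to C$ a morphism, and $(I_\alpha)_\alpha$ a family of subsets of $I$. Let $g_\alpha\colon G(I_\alpha)\to E$ be liftings of the restrictions of $f$, such that $g_\alpha$ and $g_\beta$ agree on $G(I_\alpha\cap I_\beta)$. Then $f$ has a lifting which extends all the $g_\alpha$.
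\end{lemma}
\begin{proof}
We construct compatible liftings on $G(S)$ for finite $S\subseteq I$, by induction on~$|S|$. If $S$ is contained in some $I_\alpha$, we restrict $g_\alpha$. The result is independent of~$\alpha$, and the subsets of $S$ were treated in the same way. Otherwise we use that $\lambda_S$ is relatively projective. These liftings define one on the directed union $G(I)$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\V$ be a pointed Mal'tsev variety with at most $\kappa$ operations, where $\kappa$ is infinite. The following are equivalent:
\begin{tfae}
\item $\V$ satisfies Condition \CP;
\item $G(I)$ is projective for a set $I$ of cardinality $\kappa^{+\omega}$;
\item $G(N)$ has a rewriting for each finite set $N$;
\item $\lambda_N\colon\colim_{S\subsetneq N}G(S)\to G(N)$ is relatively projective for each finite set $N$.
\end{tfae}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, Proposition~\ref{existence} gives a rewriting of $G(N)$ for some $N$ of each finite cardinality. This proves (iii), since the existence of a rewriting depends only on $|N|$. The implication (iii) $\To$ (iv) is Lemma~\ref{relative}. If (iv) holds, then Lemma~\ref{gluing} for the empty family shows that each $G(I)$ is projective, and (i) follows from Lemma~\ref{difference}.
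\end{proof}

We shall see in Remark~\ref{Boolean} that a countable set does not suffice in (ii), even when there are only finitely many operations.

\section{Algebraic exponentiation}
We now assume that $\V$ is semi-abelian.

\subsection{The comparison morphisms}

\begin{proposition}\label{split mono}
If $\V$ satisfies \CP, then $c_{B,X,Y}$ is a split monomorphism for all projective $B$, $X$ and $Y$.
\end{proposition}
\begin{proof}
Put $P=X+Y$. By naturality, $c_{B,X,Y}$ is a retract of $c_{B,P,P}$, so it suffices to treat the latter. Let $\kappa$ be an infinite bound for $|B|$, $|P|$ and the number of operations, and take $|I|=\kappa^{+2}$. The algebra $A=B\flat(I\cdot P)$ is projective by \CP. Let $e_S$ be induced by sending the copies of $P$ outside $S$ to zero. This is a system of supports with $A_S=B\flat(S\cdot P)$, and $A_\emptyset=0$.

By Proposition~\ref{existence} and Lemma~\ref{relative}, the morphism $\lambda_N$ of $A$ is relatively projective for some two-element set $N$. But this morphism is $c_{B,P,P}$. Its lifting property with respect to $B\flat P+B\flat P\to0$ provides a retraction.
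\end{proof}

The following two elementary facts allow us to pass between projective and general objects.

\begin{lemma}\label{sifted}
The functor $(B,X)\mapsto B\flat X$ preserves reflexive coequalizers.
\end{lemma}
\begin{proof}
Reflexive coequalizers in $\V$ are computed on underlying sets, and they are preserved by $(B,X)\mapsto B+X$. Let $e$ be the endomorphism $\couniv{\iota_1}{0}$ of $B+X$. The function $a\mapsto p(a,ea,0)$ is a natural retraction of $U(B+X)$ onto $U(B\flat X)$. A retract of a functor which preserves a colimit preserves that colimit as well.
\end{proof}

\begin{lemma}\label{flat}
If $B\flat T(I)$ is projective for all projective $B$ and all sets $I$, then $\V$ satisfies \CP.
\end{lemma}
\begin{proof}
Let $P$ be projective, and let $f\colon P\to B$ have a section $s$ and kernel $K$. Then $B$ is projective. The morphism $q=\couniv{s}{\varepsilon}\colon B+TU(K)\to P$ is surjective, so it has a section $j$. Since $fq=\couniv{1_B}{0}$ and $\couniv{1_B}{0}j=f$, both $q$ and $j$ restrict to the kernels. So $K$ is a retract of $B\flat TU(K)$.
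\end{proof}

\subsection{Algebraically coherent varieties}
We write $T(1)$ for the free algebra on one generator.

\begin{theorem}\label{coherent}
For a semi-abelian variety $\V$, the following are equivalent:
\begin{tfae}
\item $\V$ is algebraically coherent and satisfies Condition \CP;
\item $\V$ is \LACC, and $B\flat T(1)$ is projective for each projective $B$;
\item $\V$ is \LACC, and $R_B$ preserves surjections for each projective $B$.
\end{tfae}
\end{theorem}
\begin{proof}
Assume (i). If $B$, $X$ and $Y$ are free, then $c_{B,X,Y}$ is surjective by coherence and injective by Proposition~\ref{split mono}. By Lemma~\ref{sifted}, its domain and its codomain preserve reflexive coequalizers as functors on $\V^3$. Every triple of algebras is a reflexive coequalizer of triples of free algebras. Hence $c_{B,X,Y}$ is always invertible, and $\V$ is \LACC. The rest of (ii) is an instance of \CP.

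If (ii) holds, then $\V$ is algebraically coherent. For projective $B$, the algebra $B\flat T(I)$ is a coproduct of copies of $B\flat T(1)$, so it is projective. Lemma~\ref{flat} now gives~(i).

Finally, in a \LACC\ variety the adjunctions yield natural bijections
\[
U\Ker_B R_B(C)\cong\Hom_{\Pt_B(\V)}(B+T(1),R_B(C))\cong\Hom_\V(B\flat T(1),C).
\]
So $R_B$ preserves surjections if and only if $B\flat T(1)$ is projective.
\end{proof}

Over an infinite field of characteristic different from two, Lie algebras form the only non-abelian \LACC\ variety of algebras with one bilinear multiplication~\cite{GMV}. By Theorem~\ref{coherent}, they also form the only non-abelian algebraically coherent one that satisfies \CP.

\begin{example}
Being \LACC\ does not imply \CP. Consider pairs $A=(A_1,A_2)$ of abelian groups with a biadditive map $\mu\colon A_1\times A_1\to A_2$ such that $2\mu=0$. They form a semi-abelian variety: take $A_1\oplus A_2$ as the underlying group, and use $\mu$ and the projection onto $A_1$ as operations. Put
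\[
X\odot Y=\bigl((X_1\otimes Y_1)\oplus(Y_1\otimes X_1)\bigr)\otimes\ZZ/2.
\]
Then $X+Y=(X_1\oplus Y_1,\,X_2\oplus Y_2\oplus(X\odot Y))$ and $B\flat X=(X_1,\,X_2\oplus(B\odot X))$. Since $\odot$ is additive in each variable and depends only on first components, $c_{B,X,Y}$ is invertible. The quotient of $A_2$ by the values of $\mu$ is a free abelian group when $A$ is free, hence also when $A$ is projective. For $A=T(1)\flat T(1)$, it is $\ZZ\oplus(\ZZ/2)^2$.
\end{example}

\section{Example: groups}

\subsection{Admissible actions}
Let $\V$ be a \LACC\ variety of groups and $B\in\V$. A group $M$ with an action of $B$ is \defn{admissible} when $M\rtimes B\in\V$. Admissibility passes to invariant subgroups and equivariant quotients. We use \LACC\ only through the following lemma.

\begin{lemma}\label{join}
Let $B$ act on a group $H\in\V$. If $H$ is generated by two admissible invariant subgroups $M_1$ and $M_2$, then $H$ is admissible.
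\end{lemma}
\begin{proof}
The functor $\Ker_B$ preserves coproducts. So the coproduct $M_1+M_2$ in $\V$ carries an admissible action which extends the given ones. The induced surjection $M_1+M_2\to H$ is equivariant, because it is so on generators.
\end{proof}

For $B\leq A\in\V$, let $B$ act on the group of functions $A^B$ by $(c\cdot\phi)(b)=\phi(bc)$. The constant functions form an admissible subgroup, since $A\times B\in\V$. The functions
\[
\phi_a\colon b\mapsto bab^{-1}\qquad(a\in A)
\]
form a copy of $A$ on which $B$ acts by conjugation. Its semidirect product with $B$ is again isomorphic to $A\times B$. By Lemma~\ref{join}, the subgroup $M(A,B)$ generated by the constants and the $\phi_a$ is admissible.

\begin{lemma}\label{abelian normal}
If $\V$ is not abelian, then it contains a group with a non-central abelian normal subgroup.
\end{lemma}
\begin{proof}
Take a non-abelian group in $\V$ with two generators $u$ and $v$, and divide it by a normal subgroup which is maximal among those not containing $[u,v]$. In the quotient $A$, the derived subgroup $A'$ is non-trivial and lies in every non-trivial normal subgroup. Hence $A'$ is abelian or perfect. Suppose it is abelian. If it is not central we are done, and otherwise $\langle u,A'\rangle$ is abelian, normal and non-central.

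Now suppose that $A'$ is perfect. Then the centre of $A$ is trivial. Put $M=M(A,A)$. For a finite $S\subseteq A$ and $b\in A\setminus S$, let
\[
N(b,S)=\{\phi(b)\mid\phi\in M,\ \phi|_S=1\}.
\]
This is a normal subgroup of $A$, as $M$ contains the constants. If $s\neq b$, there is $a$ with $bab^{-1}\neq sas^{-1}$. The function $\phi_a\,(sas^{-1})^{-1}$ shows that $N(b,\{s\})$ is non-trivial, so it contains $A'$. Since
\[
[N(b,S),N(b,S')]\leq N(b,S\cup S')
\]
and $A'$ is perfect, it follows that $A'\leq N(b,S)$ for all finite $S$. Taking products, we see that any function $A\to A'$ agrees on any given finite set with an element of $M$.

Evaluate a law of $\V$ at elements $(\psi_i,b_i)$ of $(A')^A\rtimes A$. The result has the form $(\psi,1)$, and each value $\psi(b)$ depends on only finitely many values of the $\psi_i$. Replacing the $\psi_i$ by elements of $M$ with those values, we find $\psi(b)=1$. Hence $(A')^A\rtimes A\in\V$. For any non-trivial cyclic $C\leq A'$, the subgroup $C^A\rtimes A$ has the non-central abelian normal subgroup $C^A$.
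\end{proof}

\subsection{The classification}
We write $\UT_n$ for the group of upper unitriangular $n\times n$ matrices over $\F_p$, where $p$ now denotes a prime.

\begin{theorem}\label{groups}
For a variety of groups $\V$, the following are equivalent:
\begin{tfae}
\item $\V$ satisfies Condition \CP;
\item $\V$ is \LACC;
\item $\V$ is abelian or $\V=\Gp$.
\end{tfae}
\end{theorem}
\begin{proof}
Abelian varieties satisfy \CP, and so does $\Gp$ by the Nielsen--Schreier theorem. Varieties of groups are algebraically coherent, so (i) implies (ii) by Theorem~\ref{coherent}. It remains to show that a non-abelian \LACC\ variety $\V$ is $\Gp$.

We first find a prime $p$ for which $\UT_3\in\V$. By Lemma~\ref{abelian normal}, there are a group $A\in\V$, an element $t$ of an abelian normal subgroup $N$ of $A$, and $a\in A$, such that $z=tat^{-1}a^{-1}\neq1$. Put $B=\langle t\rangle$ and $\chi=\phi_a\,a^{-1}\in M(A,B)$. Since $N$ is abelian, $\chi(b)=b\,(ab^{-1}a^{-1})$ defines a homomorphism $B\to N$. So $\chi(t^n)=z^n$ and $t\cdot\chi=\chi z$.

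It follows that $\chi$ and the constant $z$ generate an admissible abelian subgroup $L$. Evaluation at $1$ and $t$ shows that $L$ is the direct product of $\langle\chi\rangle$ and $\langle z\rangle$, both isomorphic to the cyclic group generated by $z$. Choose a prime $p$ which divides the order of $z$, or any prime if this order is infinite. Then $t$ acts on $L/L^p\cong\F_p^2$ as a transvection. The quotient of $(L/L^p)\rtimes B$ by its central subgroup $\langle t^p\rangle$ is $\UT_3$.

Next, suppose that $\UT_{n+1}\in\V$ for some $n\geq2$. We have $\UT_{n+2}=H\rtimes\UT_n$, where $\UT_n$ is the upper left block and $H$ consists of the matrices
\[
\begin{pmatrix}1_n&x&w\\0&1&y\\0&0&1\end{pmatrix},\qquad x,w\in\F_p^n,\quad y\in\F_p.
\]
The homomorphisms $(x,y,w)\mapsto(x_i,y,w_i)$ embed $H$ into $(\UT_3)^n$, so $H\in\V$. The group $H$ is generated by the invariant subgroups $M_1=\{y=0,\ w=0\}$ and $M_2=\{x=0,\ w=0\}$, whose commutators give all values of $w$. Both are admissible, because
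\[
M_1\rtimes\UT_n\cong\UT_{n+1}\qquad\text{and}\qquad M_2\rtimes\UT_n\cong\F_p\times\UT_n.
\]
By Lemma~\ref{join}, $\UT_{n+2}\in\V$.

Thus $\V$ contains all $\UT_n$, and hence all finite $p$-groups. Free groups are residually finite $p$-groups, so $\V=\Gp$.
\end{proof}

\begin{corollary}
The varieties of groups in which all subgroups of free objects are projective are $\Gp$, the variety of abelian groups, and the varieties of abelian groups of a given square-free exponent.
\end{corollary}
\begin{proof}
Such a variety satisfies \CP, so it is $\Gp$ or a category of $\ZZ/m$-modules. Submodules of free $\ZZ/m$-modules are projective exactly when $m$ is zero or square-free.
\end{proof}

\section{Example: associative algebras}

\subsection{Varieties over a commutative ring}
Let $\K$ be a commutative unitary ring. Algebras are not required to have a unit.

\begin{theorem}\label{associative}
A variety $\V$ of associative $\K$-algebras satisfies Condition \CP\ if and only if $xy=0$ is an identity of $\V$.
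\end{theorem}
\begin{proof}
If $xy=0$ holds, then $\V$ is abelian. Conversely, assume \CP. Put $A=T(b)\flat T(x)$ and $A'=T(b)\flat T(y)$, with coprojections $\iota$ and $\iota'$ into $A+A'$. By Proposition~\ref{split mono}, the canonical morphism $c\colon A+A'\to T(b,x,y)$ is injective. Hence associativity gives
\[
\iota(xb)\,\iota'(y)=\iota(x)\,\iota'(by).
\]
Apply the morphism $A+A'\to T(b,x,y)$ which is the inclusion on $A$, and is induced on $A'$ by $b\mapsto0$, $y\mapsto y$. We find $xby=0$, so all triple products vanish in $\V$.

Therefore $M=\K xb+\K bx$ annihilates $A$, and $A$ is the direct product of the algebras $T(x)$ and $M$. Let $\pi\colon A\to M$ be the projection. As a retract of $A$, the algebra $M$ is projective, so there are $i\colon M\to T(Z)$ and $r\colon T(Z)\to M$ with $ri=1_M$. Given $u\in M$, write
\[
i(u)=\sum_{z\in Z}a_zz+w,\qquad a_z\in\K,\quad w\in T(Z)^2.
\]
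Since $c$ is injective, $\iota(u)\iota'(y)=0=\iota'(y)\iota(u)$. Let $\theta_z\colon T(Z)\to T(b,x)$ send $z$ to $x$ and the other generators to zero. Apply the morphism $A+A'\to T(b,x)$ which is $\theta_zi\pi$ on $A$, and is induced on $A'$ by $b\mapsto0$, $y\mapsto b$. This gives $a_z\,xb=0=a_z\,bx$, so $a_zM=0$ for all $z$. As $M^2=0$, we conclude that $u=\sum_za_zr(z)+r(w)=0$. Hence $M=0$, and in particular $xb=0$.
\end{proof}

\begin{remark}\label{Boolean}
In particular, Boolean rings do not satisfy \CP. However, countable Boolean algebras are projective (see~\cite{Milovich}), and by adjoining a unit one sees that countable Boolean rings are projective as well. So here $G(I)$ is projective for all countable $I$.
\end{remark}

\section{Linear algebras in characteristic zero}
Let $\K$ be a field of characteristic zero, and let $\V$ be a variety of $\K$-vector spaces with any family of multilinear operations of positive arity. We do not assume algebraic coherence. Algebras over a commutative $\K$-algebra are included, with the scalars as unary operations.

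\subsection{Graded projective algebras}
The variety $\V$ consists of the algebras over an operad $\Op$ with $\Op(0)=0$; see~\cite{LV}. Let $R=\Op(1)$ be the ring of unary operations. The free algebra on an $R$-module $W$ is
\[
T_R(W)=\bigoplus_{n\geq1}T_R^n(W),\qquad T_R^n(W)=\bigl(\Op(n)\otimes_{R^{\otimes n}}W^{\otimes n}\bigr)_{S_n}.
\]
Here $T_R^1(W)=W$, and $T_R(W)$ is projective if $W$ is. For an algebra $A$, let $A^2$ be the ideal spanned by the values of the elements of $\Op(n)$ with $n\geq2$. A \defn{graded} algebra has degrees in $\NN^r\setminus\{0\}$ for some $r$, and each operation adds the degrees of its arguments. The following argument is standard.

\begin{lemma}\label{graded}
If a graded algebra $A$ is projective, then $W=A/A^2$ is a projective $R$-module, and every graded $R$-linear section $W\to A$ induces an isomorphism $\pi\colon T_R(W)\to A$.
\end{lemma}
\begin{proof}
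As $A$ is a retract of a free algebra, $W$ is a retract of a free module. By induction on the degree, $\pi$ is surjective. Choose a section $s$ of $\pi$. Then $s\pi(w)-w\in T_R(W)^2$ for $w\in W$. Hence $s\pi(u)-u\in\bigoplus_{m>n}T_R^m(W)$ for $u\in T_R^n(W)$. Looking at lowest components, we see that $s\pi$ is injective, and so is $\pi$.
\end{proof}

Condition \CP\ allows us to remove the whole subalgebra $T_R(Y)$ from $T_R(X\oplus Y)$. The key point is that in characteristic zero, it also allows us to remove just the generators $Y$.

\begin{lemma}\label{elimination}
If $\V$ satisfies \CP, then the subalgebra
\[
J(X,Y)=X\oplus T_R(X\oplus Y)^2
\]
of $T_R(X\oplus Y)$ is projective for all projective $R$-modules $X$ and $Y$.
\end{lemma}
\begin{proof}
Since $J$ is a functor, we may assume that $X=R\otimes X_0$ and $Y=R\otimes Y_0$ for vector spaces $X_0$ and $Y_0$. Put $Q=J/J^2$. As functors of $(X_0,Y_0)$, all of $J$, $Q$ and $T_R(Q)$ have the form
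\[
\bigoplus_{m,n}M_{m,n}\otimes_{S_m\times S_n}\bigl(X_0^{\otimes m}\otimes Y_0^{\otimes n}\bigr).
\]
Here $M_{m,n}$ is the multilinear part of the value at spaces with bases $x_1,\dots,x_m$ and $y_1,\dots,y_n$. In characteristic zero, a natural transformation between such functors is invertible as soon as it is invertible on all multilinear parts~\cite[Chapter~I, Appendix~A]{Macdonald}.

Fix $m$ and $n$, and grade $P=T(x_1,\dots,x_m,y_1,\dots,y_n)$ by multidegree. Let $A$ be the intersection of the kernels of the retractions $P\to T(y_j)$. The intersection of the first $j-1$ kernels contains $T(y_j)$, so the $j$th retraction remains split on it. By $n$ applications of \CP, the algebra $A$ is projective.

Call a multidegree \defn{square-free} when its entries are at most $1$. The algebra $A$ is the sum of the components of $P$ whose degree is not a multiple of any $\deg y_j$, while $J$ is the sum of those whose degree is not equal to any $\deg y_j$. So $A$ and $J$ agree in square-free degrees. A square-free degree decomposes only into square-free degrees, so $A/A^2$ and $Q$ agree in those degrees too. By Lemma~\ref{graded}, $Q_{m,n}$ is a projective $R$-module.

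Choose an $R$-linear section of each $J_{m,n}\to Q_{m,n}$, and make it $S_m\times S_n$-equivariant by averaging. We obtain a natural section $Q\to J$, and thus a natural morphism of algebras $\pi\colon T_R(Q)\to J$. For fixed $m$ and $n$, the square-free part of this section extends to a graded section $A/A^2\to A$. So Lemma~\ref{graded} shows that $\pi$ is bijective in square-free degrees, in particular on the multilinear part. Hence $\pi$ is an isomorphism. Finally, by averaging, $Q$ is a direct summand of the projective module $\bigoplus_{m,n}Q_{m,n}\otimes X_0^{\otimes m}\otimes Y_0^{\otimes n}$.
\end{proof}

\subsection{A Nielsen--Schreier theorem}
We can now eliminate generators degree by degree and pass to leading terms, as in the classical work of Shirshov~\cite{Shirshov}, Witt~\cite{Witt} and Lewin~\cite{Lewin}. Criteria for the Schreier property of a different kind, in terms of enveloping algebras and Gr\"obner bases, are given in~\cite{Umirbaev,DU}.

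\begin{theorem}\label{linear}
For $\V$ as above, the following are equivalent:
\begin{tfae}
\item $\V$ satisfies Condition \CP;
\item if $A$ is a projective algebra graded by the positive integers, and $H$ is a graded subalgebra such that each $H_n$ is a direct summand of the $R$-module~$A_n$, then $H$ is projective.
\end{tfae}
If $R=\K$, these conditions hold if and only if $\V$ is a Schreier variety.
\end{theorem}
\begin{proof}
Assume (i), and consider the subalgebras
\[
A^{(n)}=H_1\oplus\dots\oplus H_{n-1}\oplus A_n\oplus A_{n+1}\oplus\cdots
\]
of $A=A^{(1)}$. Suppose $A^{(n)}$ is projective, and write $A_n=H_n\oplus Y$. The degree $n$ part of $(A^{(n)})^2$ lies in $H_n$. Hence the projective module $A^{(n)}/(A^{(n)})^2$ has a graded section with image $X\oplus Y$, where $X_n\subseteq H_n$. Lemma~\ref{graded} identifies $A^{(n)}$ with $T_R(X\oplus Y)$, and $A^{(n+1)}$ then corresponds to $J(X,Y)$. By Lemma~\ref{elimination} and induction, all $A^{(n)}$ are projective.

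Now $H$ agrees with $A^{(n+1)}$ in degrees at most $n$. So by Lemma~\ref{graded}, each component of $H/H^2$ is projective, and any graded section induces a morphism $T_R(H/H^2)\to H$ which is bijective in every degree. This proves (ii).

Conversely, $G(I)$ is a graded subalgebra of $T(I)+T(I)$ with complement $\iota_1T(I)$. So (ii) implies (i) by Lemma~\ref{difference}.

Finally, let $R=\K$. Schreier varieties satisfy \CP. Assume (ii), and let $H$ be any subalgebra of a free algebra. The highest homogeneous components of the elements of $H$ span a graded subalgebra $\overline{H}$. By (ii) and Lemma~\ref{graded}, it is free on homogeneous elements $w_i$. Choose $h_i\in H$ with highest component $w_i$. The morphism $\overline{H}\to H$ which sends $w_i$ to $h_i$ respects the filtrations by degree, and it induces the identity of $\overline{H}$ on associated graded spaces. So it is an isomorphism, and $H$ is free.
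\end{proof}

For instance, in characteristic zero the varieties of alternative and of Jordan algebras fail to satisfy \CP, since they are not Schreier (see~\cite[Section~3.2]{CRV}).

\begin{remark}
The hypothesis on the characteristic is needed. Over a field of characteristic two, consider \emph{quasi-Lie algebras}, defined by $[x,y]=[y,x]$ and the Jacobi identity. Let $Y^*$ be the free monoid on a set $Y$. Then $T(Y)$ acts by derivations on $T(Y^*\times X)$, via $y\cdot(w,x)=(yw,x)$. As in the proof of Lazard elimination~\cite[Chapter~II, \S2.9]{Bourbaki}, the semidirect product has the universal property of $T(Y)+T(X)$. Hence $T(Y)\flat T(X)$ is free, and \CP\ follows by taking retracts and using Lemma~\ref{flat}.

On the other hand, $u=[x,x]$ is non-zero in $T(x)$, as the algebra with basis $x$, $u$ and only non-zero product $[x,x]=u$ shows. The Jacobi identity gives $[u,z]=2[[x,z],x]=0$ for all $z$. So $\K u$ is a subalgebra which is not free.
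\end{remark}

\section{Example: simplicial objects}
Let $\V$ be a semi-abelian variety. The category $\s(\V)$ is semi-abelian, and its regular epimorphisms are the degreewise surjections. It has enough projectives, namely the retracts of the objects $T(X)$, where $X$ is a disjoint union of standard simplices and $T$ is applied degreewise.

\subsection{Condition \CP\ for simplicial objects}
We use Quillen's model structure on $\s(\V)$, whose fibrations and weak equivalences are those of the underlying simplicial sets~\cite[II.4]{Quillen}. Every degreewise surjection is a fibration~\cite{EVdL,VdL}. For $\V=\Gp$, the next result is a simplicial counterpart of Culot's theorem on crossed modules~\cite{Culot}.

\begin{theorem}\label{simplicial}
A semi-abelian variety $\V$ satisfies Condition \CP\ if and only if $\s(\V)$ does.
\end{theorem}
\begin{proof}
The constant functor $\V\to\s(\V)$ and evaluation in degree zero both preserve projectives and commute with $D$. So by Lemma~\ref{difference}, \CP\ descends from $\s(\V)$ to $\V$.

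Conversely, let $\V$ satisfy \CP, and let $X$ be a disjoint union of standard simplices. By Lemma~\ref{difference}, it suffices to show that $D(T(X))=G(X)$ is projective. Let $Y\subseteq X$ be the constant simplicial subset given by the first vertex of each of these simplices. The inclusion is a simplicial homotopy equivalence, and functors applied degreewise preserve simplicial homotopies. So $j\colon G(Y)\to G(X)$ is a weak equivalence.

We claim that $j$ is a cofibration. Consider a trivial fibration $q\colon E\to C$, a morphism $f\colon G(X)\to C$ and a lifting of $fj$. Write $M_nE$ for the algebra of simplicial maps $\partial\Delta^n\to E$. The morphisms
\[
q_n\colon E_n\to M_nE\times_{M_nC}C_n
\]
are surjective. We construct a lifting $g$ of $f$ by induction on the degree. By Theorem~\ref{criterion} and Lemma~\ref{gluing}, the given lifting on $G(Y_0)$ extends to a lifting $g_0$ of $f_0$.

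Suppose that $n\geq1$ and that $g_0,\dots,g_{n-1}$ commute with faces and degeneracies. We must lift $((g_{n-1}\partial_k)_k,f_n)$ along $q_n$. On the subalgebra $G(\sigma_iX_{n-1})$, where $0\leq i<n$, the lifting is prescribed by $\sigma_ia\mapsto\sigma_ig_{n-1}(a)$; the simplicial identities show that this is indeed a lifting. For $i<k$ we have
\[
\sigma_iX_{n-1}\cap\sigma_kX_{n-1}=\sigma_k\sigma_iX_{n-2}.
\]
On the corresponding subalgebra, both prescriptions send $\sigma_k\sigma_ia$ to $\sigma_k\sigma_ig_{n-2}(a)$. So Lemma~\ref{gluing} provides $g_n$. The resulting morphism $g$ extends the given lifting on the constant object $G(Y)$, since it does so in degree zero. This proves the claim.

As a trivial cofibration, $j$ has the left lifting property with respect to degreewise surjections. Its domain is constant on the projective algebra $G(Y_0)$, so it is projective. Hence $G(X)$ is projective.
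\end{proof}

\subsection{Homotopy groups as derived functors}
For $A\in\s(\V)$, let $\pi_n(A)$ be the $n$th homology of the Moore complex of $A$. These functors are homotopy invariant, and they turn short exact sequences into long exact ones~\cite{EVdL,VdL}. In particular, $\pi_0$ preserves split short exact sequences and is sequentially right exact. Being a left adjoint, it preserves coproducts. So if $\V$ satisfies \CP, then by~\cite[Section~10]{CRV} the functors $\Left_n(\pi_0)$ are defined, $\Left_0(\pi_0)\cong\pi_0$, the others vanish on projectives, and they fit into natural long exact sequences.

\begin{corollary}\label{homotopy groups}
If $\V$ satisfies \CP, then $\Left_n(\pi_0)\cong\pi_n$ for all $n\geq0$.
\end{corollary}
\begin{proof}
With $X$ and $Y$ as above, $T(X)$ is homotopy equivalent to the constant object~$T(Y)$. So $\pi_n$ vanishes on projectives for $n\geq1$. Choose, functorially in $A$, a short exact sequence $0\to\Omega\to P\to A\to0$ with $P$ projective. The two long exact sequences give
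\[
\Left_1(\pi_0)(A)\cong\Ker\bigl(\pi_0(\Omega)\to\pi_0(P)\bigr)\cong\pi_1(A)
\]
and, by induction on $n\geq1$,
\[
\Left_{n+1}(\pi_0)(A)\cong\Left_n(\pi_0)(\Omega)\cong\pi_n(\Omega)\cong\pi_{n+1}(A).\qedhere
\]
\end{proof}

Taking $\V=\Gp$ and Kan's loop group, we see that the homotopy groups of any connected space are chain derived functors in the sense of~\cite{CRV}.

\section{Further questions}
The results above leave the following points open.
\begin{enumerate}
\item Can the cardinal $\kappa^{+\omega}$ in Theorem~\ref{criterion} be lowered? Remark~\ref{Boolean} only excludes $\kappa$ itself, for $\kappa=\aleph_0$.
\item For linear algebras in positive characteristic which are not algebraically coherent, the only characterization we have is Theorem~\ref{criterion}. What replaces Theorem~\ref{linear}?
\item In characteristic zero, does injectivity of the morphisms~\eqref{comparison} for free algebras imply \CP? By Theorem~\ref{linear}, this is the remaining half, for free algebras, of the question in~\cite{DGM}.
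\end{enumerate}

\end{document}
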